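\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{newrule}{Rule}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\imp}{\stackrel{\rho}{\Rightarrow}}
\newcommand{\ded}{\vdash_{\rho}}
\newcommand{\To}{\Rightarrow}
\newcommand{\yields}{\;/\;}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\deduce}{\textsc{deduce}}
\newcommand{\walk}{\textsc{walk}}

\begin{document}

\title[The Paradoxical Rules of Algorithmic Logic]{A Classification of the Paradoxical Rules of Algorithmic Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}


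\begin{abstract}
Algorithmic logic is a type-free logic whose conditional expresses deducibility from a library of rules. Aitken and Barrett found eleven rules that form a stable base for this logic, and fourteen that are paradoxical in the sense that they belong to no stable base. We settle the status of every propositional rule, including rules with premises that must be verified by computation. A rule is paradoxical exactly when it has a finite irreflexive Kripke countermodel, and this condition is decidable. The remaining rules together form one stable base, and all of them become derivable when a form of L\"ob's principle is added to the original eleven. After one further addition, all valid libraries extending the base have the same propositional laws.
\end{abstract}
\maketitle


\section{Introduction}

A language that can talk about its own deductions has to give up part of traditional logic. The paradoxes do not usually say which part. A paradox shows that several principles cannot be held together, and one is left to choose among incompatible repairs.\footnote{McGee~\cite{mcgee} shows how wide the choice is for instances of Tarski's truth schema.} This paper concerns a type-free system in which, for propositional rules, there turns out to be a single best repair.

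The system is the \emph{algorithmic logic} of Aitken and Barrett~\cite{AB04,AB}. Its statements report the results of computations. Its conditional $A\imp B$ reports the success of a search for a deduction of $B$ from $A$ by the rules of a library~$\rho$. Enlarging the library changes the meaning of the conditional, so a rule may preserve truth until it is adopted and fail afterwards. \emph{Modus ponens} is an example. Aitken and Barrett therefore ask for \emph{stable} collections of rules: those that preserve truth in every larger library whose other rules do.

The main theorem of~\cite{AB}, Theorem~13.2, exhibits a stable base $\cB_0$ of eleven rules. Section~14 of that paper shows that fourteen traditional rules are \emph{paradoxical}: no stable base contains any of them. The sequel~\cite{AB08} develops an abstraction principle and obtains Curry fixed points from it. The two lists in~\cite{AB} give no test for an arbitrary rule. Nor do they show whether rules that are acceptable separately are acceptable together.

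We answer both questions for all rule diagrams in the connectives of~\cite{AB}. A diagram may have ordinary premises and also \emph{verified} premises, which the rule must check by computation before it acts. Call a diagram \emph{sound} if, whenever $u<v$ in a finite irreflexive Kripke model, with the verified premises holding at $u$ and the ordinary premises at $v$, the conclusion holds at~$v$. The main result, Theorem~\ref{main}, is that a diagram is paradoxical if and only if it is not sound. The sound diagrams form a single stable base. All of them are derivable once one new rule is added to $\cB_0$, and $\cB_0$ alone does not suffice. Theorem~\ref{uniform} adds a thirteenth rule and shows that no valid strengthening of the resulting base gains a propositional law.

The tools come from provability logic. For diagrams without verified premises or strong negation, soundness is consequence in Visser's formal propositional logic FPL~\cite{visser}, which is the closest earlier work outside algorithmic logic. Visser proved FPL complete for these models, and for an interpretation of the conditional as provable implication in arithmetic. Section~\ref{states} adapts the usual Kripke completeness argument, and Section~\ref{walks} adapts Solovay's construction~\cite{solovay}.\footnote{See~\cite{boolos} for provability logic in general and~\cite{ikk} for the proof theory of FPL. Visser and Zoethout~\cite{vz} give an abstract Solovay construction with $\Sigma_1$ sentences over intuitionistic arithmetic. Noguchi~\cite{noguchi}, building on work of Petrukhin, treats the propositional counterpart of Solovay's logic of true principles, which is related to Theorem~\ref{uniform}(iii).}

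Arithmetical completeness does not by itself decide stability. It concerns a theory containing some arithmetic, whereas a stable base is a collection of arbitrary algorithms that need not even be compatible with $\cB_0$ (Proposition~\ref{hostile}). Moreover, a diagram with verified premises can be admissible in every valid library containing $\cB_0$ and still be paradoxical. To detect this we use a rule that predicts the failure of its own library, and we show that any unsound diagram makes the prediction come true. For the converse we combine Kripke models with the minimal runtime argument of~\cite[Theorem~9.5]{AB}.


\section{Statements and Libraries}\label{conventions}

This section recalls the framework of~\cite{AB}.

\emph{Data} comprise natural numbers, algorithms, and finite lists of data. Each datum has a size, and a list is larger than each of its items. A halting process has a positive integer runtime, which exceeds that of every subprocess it runs to completion. One can effectively list the finitely many data of size at most $m$, and test whether a process halts with runtime at most~$m$. Algorithms are described informally, and a description that is effective in some parameters yields an algorithm effectively in those parameters.

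A \emph{statement} is a list $[\alpha,x,y]$ with $\alpha$ an algorithm. It is \emph{true} if $\alpha$ on input $x$ halts with output $y$, and \emph{false} otherwise. It is \emph{directly false} if that process halts with another output. By the runtime of a statement we mean the runtime of its process. There are a fixed true statement $\cT$ and a fixed directly false statement~$\cF$. Statements can be combined as follows.
\[
\begin{array}{c|l|l}
 & \text{true exactly when} & \text{directly false exactly when}\\ \hline
A\wedge B & \text{both are true} & \text{at least one is directly false}\\
A\vee B & \text{at least one is true} & \text{both are directly false}\\
-A & \text{$A$ is directly false} & \text{$A$ is true}
\end{array}
\]
Each connective has its own algorithm, which receives the components as input. These algorithms work by running the components as subprocesses. Thus the components that witness an entry of the table can be chosen with smaller runtime than the compound.\footnote{In~\cite{AB} this is explicit for $-$. We make it explicit for $\wedge$ and $\vee$, and we likewise take the Universal Rule below to recognize true statements by running them. These points about runtime are used only in the proofs of Proposition~\ref{needed} and Theorem~\ref{stable}.}

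A \emph{rule} is an algorithm that halts on every input $[H,\rho,m]$ in which $H$ is a list of statements, $\rho$ is an algorithm halting on all positive integers, and $m$ is a positive integer. Its output is $H$ with finitely many statements appended. Increasing $m$ or adding items to $H$ must not remove items from the output. A \emph{library} is an algorithm $\rho$ whose outputs $\rho_1,\rho_2,\dots$ on the positive integers are all defined and are all rules.

The \emph{$\rho$-closure} of a set of statements is its least superset $S$ with the following property: if $H$ is a list of members of $S$, then each rule of $\rho$, on each input $[H,\rho,m]$, outputs only members of~$S$. The algorithm $\deduce$, on input $[\Gamma,\rho,B]$, computes lists $H_0=\Gamma,H_1,H_2,\dots$. It obtains $H_i$ by running a rule of $\rho$ as a subprocess on some input $[H_{i-1},\rho,m]$, and it outputs $1$ if $B$ ever appears. The statement $[\deduce,[\Gamma,\rho,B],1]$ is written $\Gamma\ded B$, or $A\imp B$ when $\Gamma=[A]$. For a library $\rho$ it is never directly false, and it is true exactly when $B$ lies in the $\rho$-closure of $\Gamma$ \cite[Proposition~4.14]{AB}. In particular $\ded$ is reflexive, monotone, and closed under cut, and we may treat $\Gamma$ as a set.

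A rule is \emph{$\rho$-valid} if, on input $[H,\rho,m]$, it outputs only true statements whenever the items of $H$ are true. A library $\rho$ is \emph{valid} if all its rules are $\rho$-valid. In that case $\ded$ preserves truth.

\begin{definition}[{\cite[Definition~13.1]{AB}}]
A \emph{base} is a set $\cB$ of rules that is finite or is the set of rules of some library. A library whose rules include $\cB$ is a \emph{$\cB$-library}. Such a library $\rho$ is \emph{valid outside} $\cB$ if its remaining rules are $\rho$-valid. The base is \emph{stable} if, for $\cB$-libraries, validity outside $\cB$ implies validity.
\end{definition}


\section{Rule Diagrams}

Diagrams are used informally in~\cite{AB}. To classify them we need a definition.

\begin{definition}
\emph{Formulas} are built from variables and the constants $\cT,\cF$ by means of $\wedge$, $\vee$, $-$, and~$\To$. We write $\neg\varphi$ for $\varphi\To\cF$ and $\Box\varphi$ for $\cT\To\varphi$. A \emph{substitution} $\sigma$ assigns statements to variables. When a library $\rho$ is understood, $\varphi^\sigma$ is the statement obtained by applying $\sigma$ and reading $\To$ as~$\imp$.

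A \emph{diagram} $\Theta^*,\Gamma\yields\varphi$ consists of a finite set $\Theta$ of formulas, the \emph{verified premises}, a finite set $\Gamma$ of \emph{ordinary premises}, and a \emph{conclusion}~$\varphi$. It is \emph{plain} if $\Theta$ is empty.
\end{definition}

The formulas $\neg\varphi$ and $\Box\varphi$ correspond to the negation and the provability predicate of~\cite{AB}.

\begin{definition}\label{implement}
A rule \emph{implements} a set $\cD$ of diagrams if the following hold for every library~$\rho$.
\begin{enumerate}
\item[(a)] Each statement it appends on input $[H,\rho,m]$ is $\varphi^\sigma$ for some $\sigma$ and some diagram $\Theta^*,\Gamma\yields\varphi$ in $\cD$, where the members of $\Gamma^\sigma$ are on $H$, and the rule has run the members of $\Theta^\sigma$ as subprocesses and found them true.
\item[(b)] If $\Theta^*,\Gamma\yields\varphi$ is in $\cD$, the members of $\Theta^\sigma$ are true, and those of $\Theta^\sigma\cup\Gamma^\sigma$ are on $H$, then $\varphi^\sigma$ is on the output for all large~$m$.
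\end{enumerate}
A diagram is \emph{paradoxical} if no stable base contains a rule implementing it, alone or together with other diagrams.
\end{definition}

An implementation can be found effectively from a diagram. It tries all substitutions of statements of size at most $m$ for the variables of the diagram, and allows runtime $m$ for each verification.

\begin{definition}
A library $\rho$ \emph{obeys} $\Theta^*,\Gamma\yields\varphi$ if $\Gamma^\sigma\ded\varphi^\sigma$ is true for every $\sigma$ that makes the members of $\Theta^\sigma$ true. A \emph{law} of $\rho$ is a plain diagram that $\rho$ obeys.
\end{definition}

The base $\cB_0$ of~\cite{AB} consists of eleven rules, which implement the following diagrams.
\[
\begin{array}{rl}
1. & p\To q,\ q\To s\yields p\To s\\
2. & p^*\yields p\\
3. & q\yields p\To q\\
4. & p,\ q\yields p\wedge q\qquad p\wedge q\yields p\qquad p\wedge q\yields q\\
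5. & p\To q,\ p\To s\yields p\To q\wedge s\\
6. & p\yields p\vee q\qquad q\yields p\vee q\\
7. & (g\wedge p\To s)^*,\ (g\wedge q\To s)^*,\ g,\ p\vee q\yields s\\
8. & g\wedge p\To s,\ g\wedge q\To s\yields g\wedge(p\vee q)\To s\\
9. & p\vee q,\ {-p}\yields q\\
10. & p\yields{-}{-}p\quad\text{and its converse}\\
11. & {-(p\vee q)}\yields{-p}\wedge{-q},\quad {-(p\wedge q)}\yields{-p}\vee{-q},\quad\text{and their converses}
\end{array}
\]
Rule~2, the \emph{Universal Rule}, appends all true statements of size and runtime at most $m$, whatever $H$ may be. If it belongs to $\rho$, then every $\rho$-closure contains every true statement. By Definition~\ref{implement}(b), such a library obeys every diagram implemented by one of its rules.


\section{Models}

The models are those of Visser~\cite{visser}, with the two-sided valuations customary for strong negation~\cite{thomason}.

\begin{definition}
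A \emph{model} is a finite nonempty set $W$ of \emph{nodes} with a transitive irreflexive relation $<$, together with two disjoint upward closed sets $p^+,p^-\subseteq W$ for each variable~$p$. Put $\cT^+=\cF^-=W$, $\cT^-=\cF^+=\emptyset$, and
\begin{align*}
(\chi\wedge\eta)^+&=\chi^+\cap\eta^+, & (\chi\wedge\eta)^-&=\chi^-\cup\eta^-,\\
(\chi\vee\eta)^+&=\chi^+\cup\eta^+, & (\chi\vee\eta)^-&=\chi^-\cap\eta^-,\\
(-\chi)^+&=\chi^-, & (-\chi)^-&=\chi^+,\\
(\chi\To\eta)^+&=\{u:\text{no $v>u$ lies in $\chi^+\setminus\eta^+$}\}, & (\chi\To\eta)^-&=\emptyset.
\end{align*}
A node \emph{forces} $\psi$ if it lies in $\psi^+$, and forces a set of formulas if it forces each member. A \emph{root} is a node lying below all others.
\end{definition}

By induction, $\psi^+$ and $\psi^-$ are always disjoint and upward closed. Whether a node belongs to them depends only on that node and those above it. So we may add nodes beneath a model, or restrict it to an upward closed set, without affecting the nodes that the two models share.

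\begin{definition}
The diagram $\Theta^*,\Gamma\yields\varphi$ is \emph{sound} if, for all nodes $u<v$ of any model, $v$ forces $\varphi$ whenever $u$ forces $\Theta$ and $v$ forces~$\Gamma$.
\end{definition}

Since a node can always be added at the bottom, a plain diagram is sound exactly when every node forcing its premises forces its conclusion.

\begin{proposition}\label{decide}
Soundness is decidable, and is PSPACE-complete.
\end{proposition}

\begin{proof}
The modal formulas valid on all finite transitive irreflexive frames are the theorems of the logic GL~\cite{boolos}, and GL is decidable in polynomial space (see~\cite{svejdar}). Write $\blacksquare$ for its modality. For each variable $p$ take modal variables $a_p,b_p$, and let $c_p$ say that $b_p$ holds and $a_p$ does not. The formulas $a_p\wedge\blacksquare a_p$ and $c_p\wedge\blacksquare c_p$ always define disjoint upward closed sets, and every such pair arises from some valuation. Starting from these, the clauses above give modal formulas $t^+\psi$ and $t^-\psi$ of linear length defining $\psi^+$ and $\psi^-$, with $t^+(\chi\To\eta)=\blacksquare(t^+\chi\to t^+\eta)$. The diagram is sound exactly when GL proves
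\[
\textstyle\bigwedge t^+\Theta\to\blacksquare\bigl(\bigwedge t^+\Gamma\to t^+\varphi\bigr).
\]
For hardness, let $\varphi$ be free of~$-$. Then $\emptyset\yields\varphi$ is sound exactly when $\varphi$ is a theorem of FPL~\cite{visser}, and theoremhood in FPL is PSPACE-complete even for one variable~\cite{rybakov}.
\end{proof}


\section{L\"ob Rule}

\begin{newrule}
The \emph{L\"ob Rule} implements the diagram
\[
\frac{\bigl(p\wedge(p\To q)\bigr)\To q}{p\To q}.
\]
Let $\cB_L$ consist of $\cB_0$ and this rule.
\end{newrule}

For $p=\cT$ this is essentially L\"ob's principle, which leads from $\Box q\To q$ to~$\Box q$.

\begin{proposition}\label{twelvesound}
The diagrams of Rules 1--12 are sound.
\end{proposition}

\begin{proof}
Rules 2 and 3 use the upward closure of $\psi^+$, and Rule~9 uses its disjointness from~$\psi^-$. The other diagrams of $\cB_0$ are immediate from the clauses. For Rule~12, suppose $v$ does not force $p\To q$. Let $w$ be maximal among the nodes above $v$ in $p^+\setminus q^+$. Then $w$ forces $p\To q$, so $w$ shows that $v$ does not force the premise.
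\end{proof}

\begin{proposition}\label{twelvevalid}
Let $\rho$ be any $\cB_L$-library, valid or not. Every rule of $\cB_L$ other than Rule~7 is $\rho$-valid.
\end{proposition}

\begin{proof}
For the rules of $\cB_0$ this is shown in~\cite{AB}, as follows. Rule~2 appends only true statements. Rules 4, 6, 9, 10, and~11 are $\rho$-valid by the table in Section~\ref{conventions}, and Rule~1 by cut. Rule~3 is $\rho$-valid because $\rho$ contains Rule~2, Rule~5 because it contains Rule~4, and Rule~8 because it contains Rules 2, 4, and~7.

For Rule~12, suppose that $(A\wedge(A\imp B))\imp B$ is true. The $\rho$-closure of $A$ contains this statement by Rule~2. It therefore contains $A\imp B$, by Rule~12 itself, and $A\wedge(A\imp B)$, by Rule~4. By the supposition it contains~$B$. Hence $A\imp B$ is true.
\end{proof}

The new rule does not follow from the old ones.

\begin{proposition}\label{needed}
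A library $\rho$ whose rules are just those of $\cB_0$ does not obey the diagram of the L\"ob Rule.
\end{proposition}

\begin{proof}
Give each statement a value $0$ or $1$ by recursion on size. For statements of the forms $A\wedge B$, $A\vee B$, $-A$, and $A\imp B$, use the classical truth tables. Give any other statement the value $1$ exactly when it is true.

We claim that true statements have value $1$ and directly false statements have value~$0$. Use induction on runtime. Only a true statement $A\imp B$, with $A$ of value $1$, needs comment. Consider the lists $H_0=[A],H_1,\dots$ computed by its process. Every premise verified along the way is true with smaller runtime, and so has value~$1$. The diagrams of $\cB_0$ are classically correct when the stars are ignored. Hence every item of every $H_i$ has value $1$, and in particular $B$ does. This proves the claim.

Now $(\cT\wedge(\cT\imp\cF))\imp\cF$ has value $1$ and $\cT\imp\cF$ has value~$0$. The conditional from the first to the second has value $0$, and so is not true.
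\end{proof}


\section{States}\label{states}

Throughout this section $\rho$ is a $\cB_L$-library. We show that the actual truth values of statements can be matched at the root of a model. It is essential for the next section that $\rho$ is not assumed valid.

\begin{definition}
A \emph{state} is a set $P$ of statements such that
\begin{enumerate}
\item[(i)] $P$ contains every true statement and does not contain $\cF$,
\item[(ii)] $P$ is closed under all instances of the plain diagrams of $\cB_L$, and
\item[(iii)] if $A\vee B\in P$, then $A\in P$ or $B\in P$.
\end{enumerate}
A state $Q$ \emph{succeeds} a state $P$ if $P\subseteq Q$, and $D\in Q$ whenever $C\in Q$ and $(C\imp D)\in P$.
\end{definition}

Succession is transitive. The set of true statements is a state, by Proposition~\ref{twelvevalid}. No state contains both $A$ and $-A$, since Rules 6 and~9 would then put $A\vee\cF$ and $\cF$ in it.

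\begin{lemma}\label{witness}
If a state $P$ omits $A\imp B$, then $P$ is succeeded by a state that contains $A$ and $A\imp B$ and omits~$B$.
\end{lemma}

\begin{proof}
Write $C\preceq D$ when $(C\imp D)\in P$. This relation is transitive by Rule~1, and it holds whenever $C\ded D$ is true. Call a nonempty set of statements a \emph{filter} if it is closed under $\wedge$ and closed upward under~$\preceq$. By Rule~4, anything deducible from finitely many members of a filter is deducible from a single member. So filters are closed under~$\ded$.

Let $E$ be $A\wedge(A\imp B)$. The set $\{D:E\preceq D\}$ is a filter by Rule~5, it includes $P$ by Rule~3, and it omits $B$ by Rule~12. Extend it to a filter $Q$ maximal among those omitting~$B$. Being closed under $\ded$, the set $Q$ contains $A$, $A\imp B$, and all true statements, and it satisfies~(ii). Since $-\cF$ is true, Rules 2, 6, and~9 give $\cF\ded B$. So $Q$ omits~$\cF$.

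Suppose that $Q$ contains $C\vee D$ but neither $C$ nor~$D$. By Rules 4 and~5,
\[
\{X: G\wedge C\preceq X\text{ for some }G\in Q\}
\]
is a filter that includes $Q$ and contains~$C$. By maximality it contains~$B$. The same holds with $D$ in place of~$C$. Conjoining the two witnesses gives one $G\in Q$ with $G\wedge C\preceq B$ and $G\wedge D\preceq B$. Rule~8 now gives $G\wedge(C\vee D)\preceq B$, which puts $B$ in~$Q$. This contradiction shows that $Q$ is a state. It succeeds $P$ because it is a filter including~$P$.
\end{proof}

\begin{corollary}\label{noneg}
No state contains a statement of the form $-(A\imp B)$.
\end{corollary}

\begin{proof}
Such a state would omit $A\imp B$. The state supplied by Lemma~\ref{witness} would then contain both $A\imp B$ and $-(A\imp B)$.
\end{proof}

\begin{theorem}\label{represent}
Let $\sigma$ be a substitution and $\Phi$ a finite set of formulas closed under subformulas. There is a model with a root $r$ such that, for all $\psi\in\Phi$, the statement $\psi^\sigma$ is true exactly when $r\in\psi^+$, and directly false exactly when $r\in\psi^-$.
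\end{theorem}

\begin{proof}
Let $I$ be the set of statements $(\chi\To\eta)^\sigma$ with $\chi\To\eta$ in~$\Phi$. For a state $P$ let $n(P)$ be the size of $I\setminus P$. Begin with the state $r$ of true statements. Whenever a state $P$ has been chosen, choose for each member of $I\setminus P$ a state as in Lemma~\ref{witness}. Each such step lowers $n$, so the set $W$ of chosen states is finite.

Put $P<Q$ if $Q$ succeeds $P$ and $n(Q)<n(P)$. This relation is transitive and irreflexive, and $r$ is its root. Define the valuation by requiring
\[
P\in\psi^+\iff\psi^\sigma\in P,\qquad\qquad P\in\psi^-\iff-\psi^\sigma\in P
\]
when $\psi$ is a variable. We show by induction that both equivalences hold for all $\psi\in\Phi$. The case $P=r$ is then the theorem.

A state contains the true statements $\cT$ and $-\cF$, and hence omits $-\cT$ and~$\cF$. This handles the constants. For $\wedge$ and $\vee$ use Rules 4, 6, and~11 together with~(iii). For $-$ use Rule~10.

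Finally let $\psi$ be $\chi\To\eta$. The second equivalence is Corollary~\ref{noneg}. If $\psi^\sigma\in P$, then every $Q>P$ containing $\chi^\sigma$ contains $\eta^\sigma$, so $P\in\psi^+$ by the induction hypothesis. If $\psi^\sigma\notin P$, then the state chosen for it lies above $P$, contains $\chi^\sigma$, and omits~$\eta^\sigma$. So $P\notin\psi^+$.
\end{proof}

\begin{corollary}\label{complete}
Every $\cB_L$-library obeys every sound diagram.
\end{corollary}

\begin{proof}
Let $\Theta^*,\Gamma\yields\varphi$ be sound, and let the members of $\Theta^\sigma$ be true. Let $\gamma$ be the conjunction of $\Gamma$, or $\cT$ if $\Gamma$ is empty. Apply Theorem~\ref{represent} to the subformulas of $\Theta\cup\{\gamma\To\varphi\}$. The root forces $\Theta$, so by soundness it forces $\gamma\To\varphi$. Thus $\gamma^\sigma\ded\varphi^\sigma$ is true. Rules 2 and~4 give $\Gamma^\sigma\ded\gamma^\sigma$, and cut finishes the proof.
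\end{proof}


\section{Stable Bases}

A sound diagram needs its verified premises at a node strictly below the node of its conclusion. Theorem~\ref{represent} supplies only the upper node. The lower one can be built at the first point where a library goes wrong.

\begin{theorem}\label{stable}
Let $\cB$ be a base including $\cB_L$, each of whose rules implements a set of sound diagrams. Then $\cB$ is stable.
\end{theorem}

\begin{proof}
Suppose that $\rho$ is a $\cB$-library that is valid outside $\cB$ but is not valid. Call $A\imp B$ \emph{faulty} if it is true, $A$ is true, and $B$ is false. Some rule of $\rho$ produces a false statement from a list of true ones. Taking $A$ to be the conjunction of that list, or $\cT$ if it is empty, we obtain a faulty conditional by Rule~4.

Choose a faulty conditional $A\imp B$ of least runtime~$t$. Among the lists $H_0=[A],H_1,\dots$ computed by its process, let $H_i$ be the first to contain a false statement~$C$. The rule that produced $H_i$ is not $\rho$-valid, so it belongs to~$\cB$. By Definition~\ref{implement}(a), $C=\varphi^\sigma$ for a sound diagram $\Theta^*,\Gamma\yields\varphi$, where the members of $\Gamma^\sigma$ are true, and those of $\Theta^\sigma$ are true with runtime less than~$t$.

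Let $\Phi$ be the set of subformulas of this diagram, and take a model with root $r$ as in Theorem~\ref{represent}. Then $r$ forces $\Gamma$ and does not force~$\varphi$. Add a new root $u$ beneath $r$, and put it in $p^+$ or $p^-$ exactly when $r$ is there. We claim that, for $\psi\in\Phi$ such that $\psi^\sigma$ halts with runtime less than $t$,
\[
u\in\psi^+\ \text{ if $\psi^\sigma$ is true},\qquad u\in\psi^-\ \text{ if $\psi^\sigma$ is directly false}.
\]

Use induction on~$\psi$. Variables and constants behave at $u$ as they do at~$r$. For $\wedge$, $\vee$, and $-$, the status of $\psi^\sigma$ is witnessed by components of smaller runtime, and the induction hypothesis applies to them. Suppose $\psi$ is $\chi\To\eta$. Since $\psi^\sigma$ halts it is true. So $r$ forces $\psi$, and no node above $r$ lies in $\chi^+\setminus\eta^+$. Nor does $r$ lie there, for then $\psi^\sigma$ would be faulty with runtime less than~$t$. Hence $u$ forces $\psi$, and the claim is proved.

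In particular $u$ forces~$\Theta$. The pair $u<r$ now contradicts the soundness of the diagram.
\end{proof}

\begin{corollary}\label{all}
The base $\cB_L$ is stable, and it is included in a stable base that contains an implementation of every sound diagram.
\end{corollary}

\begin{proof}
By Proposition~\ref{decide}, one library can list Rules 1--12 together with an implementation of each sound diagram. Apply Proposition~\ref{twelvesound} and Theorem~\ref{stable}.
\end{proof}


\section{Walks}\label{walks}

We now go in the other direction, from models to statements. Following Solovay~\cite{solovay}, we let a marker climb through a model. It moves to a node upon finding a deduction that, if it gets that far, it will go further. No arithmetic will be assumed of the library. The few inferences needed are supplied by a rule, and the work lies in showing that this rule is $\rho$-valid even when $\rho$ is not valid.

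\begin{definition}
A \emph{scene} $M$ is a model with a root $r$, together with a finite set $\Phi$ of formulas closed under subformulas. We number the nodes and take $p^+=p^-=\emptyset$ for $p\notin\Phi$, so that a scene can be coded as a datum. A node is \emph{reflexive} if, for each $\chi\To\eta$ in $\Phi$, it forces $\eta$ whenever it forces both $\chi\To\eta$ and~$\chi$. The scene is \emph{reflexive} if its root is.
\end{definition}

\begin{definition}
The algorithm $\walk$ takes an input $[\alpha,\rho,M,X,Y]$, where $\alpha$ and $\rho$ are algorithms, $M$ is a scene, and $X,Y$ are disjoint upward closed sets of nodes. For any such sets $U,V$ write
\[
\langle U,V\rangle=\bigl[\alpha,[\alpha,\rho,M,U,V],1\bigr],
\]
and for each node $w$ put
\[
S_w=\langle\{x:x\ge w\},\emptyset\rangle,\qquad S'_w=\langle\{x:x>w\},\emptyset\rangle.
\]
Let $h(0)=r$. Let $h(n+1)$ be the lowest-numbered node $w>h(n)$ for which $S_w\imp S'_w$ is true with runtime at most $n$, or $h(n)$ if there is none. The algorithm computes $h(0),h(1),\dots$ in turn. It outputs $1$ on reaching a node of $X$, and $0$ on reaching a node of~$Y$.
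\end{definition}

From now on $\alpha$ is $\walk$ itself, $\rho$ is a library, and $M$ is a scene. The function $h$ is total and nondecreasing, and it does not depend on $X$ or~$Y$. Let $\ell$ be its eventual value.

\begin{lemma}\label{walk}
The following hold.
\begin{enumerate}
\item[(i)] $\langle X,Y\rangle$ is true exactly when $\ell\in X$, and directly false exactly when $\ell\in Y$.
\item[(ii)] If $w>\ell$, then $S_w\imp S'_w$ is false.
\item[(iii)] If $\ell\ne r$, then $S_\ell\imp S'_\ell$ is true and $\rho$ is not valid.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sets $X$ and $Y$ are disjoint, and $h$ never leaves either once it has entered it.

(ii) Otherwise $h$ would eventually leave~$\ell$.

(iii) The conditional is true because $h$ moved to~$\ell$. By~(i), $S_\ell$ is true and $S'_\ell$ is false. So $\ded$ does not preserve truth.
\end{proof}

\begin{definition}
Let $\tau$ be the substitution $p\mapsto\langle p^+,p^-\rangle$. The \emph{labelled pairs} are the pairs $(\psi^\tau,\psi^+)$ for $\psi\in\Phi$ and the pairs $(\langle X,\emptyset\rangle,X)$ for $X$ upward closed. The library $\rho$ \emph{follows} $M$ if
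\[
A_1,\dots,A_k\ded B
\]
whenever $(A_1,X_1),\dots,(A_k,X_k),(B,Y)$ are labelled pairs with $X_1\cap\dots\cap X_k\subseteq Y$. Here $k\ge0$, and an empty intersection is the set of all nodes.

The rule $\mu_M$, on input $[H,\rho,m]$, forms the labelled pairs for the $\rho$ it is given. It intersects the sets $X$ over all labelled pairs $(A,X)$ with $A$ on~$H$. Then it appends $B$ for each labelled pair $(B,Y)$ such that $Y$ includes this intersection.
\end{definition}

There are finitely many labelled pairs, and forming them does not require running any statement. So $\mu_M$ halts, and it is clearly monotone. A library containing $\mu_M$ follows~$M$.

\begin{lemma}\label{block}
Suppose that $\rho$ follows $M$, that $\Gamma\cup\{\varphi\}\subseteq\Phi$, and that some node $v>\ell$ forces $\Gamma$ but not~$\varphi$. Then $\Gamma^\tau\ded\varphi^\tau$ is false.
\end{lemma}

\begin{proof}
Every node $x\ge v$ forces $\Gamma$, so $S_v\ded\gamma^\tau$ for each $\gamma\in\Gamma$. Every node $x\ge v$ that forces $\varphi$ lies strictly above $v$, so $S_v,\varphi^\tau\ded S'_v$. If $\Gamma^\tau\ded\varphi^\tau$ were true, cut would give $S_v\ded S'_v$, contrary to Lemma~\ref{walk}(ii).
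\end{proof}

\begin{lemma}\label{truth}
Suppose that $\rho$ contains the Universal Rule and follows~$M$. Suppose also that $M$ is reflexive or that $\emptyset\ded S'_r$. Then, for $\psi\in\Phi$, the statement $\psi^\tau$ is true exactly when $\ell\in\psi^+$, and directly false exactly when $\ell\in\psi^-$. Consequently $\mu_M$ is $\rho$-valid.
\end{lemma}

\begin{proof}
Use induction on~$\psi$. Variables are covered by Lemma~\ref{walk}(i). The clauses for constants and for $\wedge,\vee,-$ agree with the behavior of the corresponding statements.

Let $\psi$ be $\chi\To\eta$. Then $\psi^-$ is empty and $\psi^\tau$ is not directly false. If $\ell$ does not force $\psi$, then $\psi^\tau$ is false by Lemma~\ref{block}. Suppose that $\ell$ forces~$\psi$. If $\ell=r$ and $M$ is reflexive, then $\chi^+\subseteq\eta^+$, so $\chi^\tau\ded\eta^\tau$ because $\rho$ follows~$M$. In all other cases
\[
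\emptyset\ded S'_\ell.
\]
Indeed, for $\ell=r$ this is the hypothesis. For $\ell\ne r$ the Universal Rule supplies the true statement $S_\ell$, and Lemma~\ref{walk}(iii) leads from it to~$S'_\ell$. Now every node above $\ell$ that forces $\chi$ forces $\eta$, so $S'_\ell,\chi^\tau\ded\eta^\tau$. Cut gives $\chi^\tau\ded\eta^\tau$, which completes the induction.

Thus, for every labelled pair $(A,X)$, the statement $A$ is true exactly when $\ell\in X$. If the items of $H$ are true, the intersection formed by $\mu_M$ contains $\ell$, and so every statement appended is true.
\end{proof}


\section{Paradoxical Diagrams}

\begin{theorem}\label{paradox}
Let $D$ be an unsound diagram and $\cB$ a base. If every $\cB$-library containing the Universal Rule obeys $D$, then $\cB$ is not stable.
\end{theorem}

\begin{proof}
Let $D$ be $\Theta^*,\Gamma\yields\varphi$. Choose a model with nodes $r<v$ such that $r$ forces $\Theta$, and $v$ forces $\Gamma$ but not~$\varphi$. Restrict it to the nodes $x\ge r$, and let $\Phi$ be the set of subformulas of~$D$. This gives a scene~$M$.

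Let $\pi_M$ be the rule that, on any input $[H,\rho,m]$, appends the statement $S'_r$ formed from $M$ and the given~$\rho$. This rule predicts that the marker will leave the root. Let $\rho$ be a library whose rules are those of $\cB$, the Universal Rule, $\mu_M$, and~$\pi_M$. The definition is not circular, since the last two rules read the library from their input.

The library $\rho$ follows $M$, and $\pi_M$ gives $\emptyset\ded S'_r$. So Lemma~\ref{truth} applies, and $\mu_M$ is $\rho$-valid. Since $\ell\ge r$, the node $\ell$ forces $\Theta$, and the same lemma shows that the members of $\Theta^\tau$ are true. As $\rho$ obeys $D$, the statement $\Gamma^\tau\ded\varphi^\tau$ is true. By Lemma~\ref{block}, $v$ does not lie above~$\ell$. Hence $\ell\ne r$.

It follows that $S'_r$ is true, so $\pi_M$ is $\rho$-valid. The Universal Rule is $\rho$-valid as well, and therefore $\rho$ is valid outside~$\cB$. But $\rho$ is not valid, by Lemma~\ref{walk}(iii).
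\end{proof}

\begin{theorem}[Classification]\label{main}
For any diagram $D$, the following are equivalent.
\begin{enumerate}
\item[(i)] $D$ is not paradoxical.
\item[(ii)] $D$ is sound.
\item[(iii)] Adding any implementation of $D$ to $\cB_L$ gives a stable base.
\item[(iv)] Every $\cB_L$-library obeys $D$.
\end{enumerate}
A single stable base contains implementations of all diagrams that are not paradoxical. Whether a diagram is paradoxical is decidable, and the problem is PSPACE-complete.
\end{theorem}

\begin{proof}
If a stable base $\cB$ contains a rule implementing $D$, then every $\cB$-library containing the Universal Rule obeys~$D$. So (i) implies (ii) by Theorem~\ref{paradox}. Next, (ii) implies (iii) by Theorem~\ref{stable}, and (iii) implies (i) because $D$ has an implementation. Corollary~\ref{complete} shows that (ii) implies~(iv). The converse follows from Theorem~\ref{paradox}, since $\cB_L$ is stable. The last two assertions now follow from Corollary~\ref{all} and Proposition~\ref{decide}.
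\end{proof}

Three small models account for the fourteen rules $P_1,\dots,P_{14}$ of~\cite{AB}. A single node, forcing $p$ and no other variable, refutes $P_1,\dots,P_7$ and $P_{13}$:
\begin{gather*}
p,\ \neg p\yields\cF\qquad p,\ \neg p\yields q\qquad p\To q,\ p\yields q\qquad p\To s,\ q\To s,\ p\vee q\yields s\\
\neg\neg q\yields q\qquad p\vee q,\ \neg p\yields q\qquad \neg p\vee q,\ p\yields q\qquad \Box q\yields q.
\end{gather*}
Next take a chain of two nodes, with $g$ forced at both, $p$ and $q$ at the upper only, and $s$ at neither. Its root refutes $P_8,P_9,P_{10},P_{12}$, and $P_{14}$:
\begin{gather*}
\emptyset\yields p\vee\neg p\qquad \emptyset\yields\neg p\vee\neg\neg p\qquad p\To q\yields\neg p\vee q\\
g\yields\neg\neg g\qquad \Box\Box s\yields\Box s.
\end{gather*}
Finally take a root beneath two incomparable nodes, one forcing only the variable $p$ and the other only~$q$. This refutes $P_{11}$, which is $\neg(p\wedge q)\yields\neg p\vee\neg q$.

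The last two models also show that contraction, $p\To(p\To s)\yields p\To s$, and linearity, $\emptyset\yields(p\To q)\vee(q\To p)$, are paradoxical. No finite stock of models suffices for all diagrams. A node $w$ forces $\Box^n\cF$ exactly when there is no chain $w<w_1<\dots<w_n$. So $\Box^{n+1}\cF\yields\Box^n\cF$ is paradoxical, but any model refuting it has at least $n+1$ nodes.

\begin{remark}
Verifying a premise can remove a paradox. The diagram $(p\To q)^*,\,p\yields q$ is sound, although \emph{modus ponens} is not. It does not always do so. Consider
\[
(\Box\Box p)^*\yields p,
\]
the algorithmic form of Parikh's rule~\cite{parikh}, which accepts $A$ once a proof that $A$ is provable has been found. Every valid library containing the Universal Rule already obeys it, since $A$ is true whenever the premise is. Yet it is paradoxical, as a chain of two nodes with $p^+$ empty shows. Here the prediction in Theorem~\ref{paradox} amounts to a rule asserting $\cT\imp\cF$. Parikh's rule then deduces $\cF$, and thereby makes the assertion true.
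\end{remark}


\section{Model Rule}

The library in Theorem~\ref{paradox} depends on the diagram. For plain diagrams, one rule excludes all paradoxical laws from all valid libraries that contain it.

\begin{newrule}
The \emph{Model Rule}, on input $[H,\rho,m]$, appends every statement that $\mu_M$ would append for some reflexive scene $M$ of size at most~$m$. Let $\cB_L^+$ consist of $\cB_L$ and this rule.
\end{newrule}

\begin{proposition}
Adding the Universal Rule and the Model Rule to any stable base gives a stable base. In particular $\cB_L^+$ is stable.
\end{proposition}

\begin{proof}
A library $\rho$ containing both rules follows every reflexive scene. By Lemma~\ref{truth} the Model Rule is $\rho$-valid, and the Universal Rule always is. So if $\rho$ contains the enlarged base and is valid outside it, then $\rho$ is valid outside the original base, and hence is valid.
\end{proof}

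\begin{theorem}\label{uniform}
Let $\rho$ be a valid library containing the Model Rule.
\begin{enumerate}
\item[(i)] Every law of $\rho$ is sound.
\end{enumerate}
If $\rho$ is moreover a $\cB_L^+$-library, then the following also hold.
\begin{enumerate}
\item[(ii)] The laws of $\rho$ are exactly the sound plain diagrams.
\item[(iii)] Let $\Phi$ be the set of subformulas of a diagram $\Theta^*,\Gamma\yields\varphi$. An implementation of this diagram is $\rho$-valid if and only if, in every reflexive scene with formula set $\Phi$, the root forces $\varphi$ whenever it forces $\Theta\cup\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
The library follows every reflexive scene. Since it is valid, Lemma~\ref{walk}(iii) gives $\ell=r$ in each of them.

(i) Suppose that a node $v$ of some model forces $\Gamma$ but not~$\varphi$. Let $\Phi$ be the set of subformulas of $\Gamma\cup\{\varphi\}$, and let $k$ be the number of conditionals in~$\Phi$. Put a chain of $k+1$ new nodes beneath the model, leaving all $p^+$ and $p^-$ unchanged. A standard counting argument shows that one of them is reflexive. For each conditional $\chi\To\eta$, at most one node of the chain forces $\chi\To\eta$ and $\chi$ without forcing $\eta$, since the higher of two such nodes would refute the conditional at the lower. Take a reflexive node $r$ of the chain and discard the nodes below it. In the resulting scene $v>r=\ell$, so $\Gamma^\tau\ded\varphi^\tau$ is false by Lemma~\ref{block}.

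(ii) Combine (i) with Corollary~\ref{complete}.

(iii) By Definition~\ref{implement}, an implementation fails to be $\rho$-valid exactly when some substitution makes $\Theta\cup\Gamma$ true and $\varphi$ false. Given such a substitution, Theorem~\ref{represent} yields a scene whose root forces $\Theta\cup\Gamma$ but not~$\varphi$. This scene is reflexive because $\ded$ preserves truth. Conversely, given such a reflexive scene, Lemma~\ref{truth} with $\ell=r$ shows that $\tau$ is such a substitution.
\end{proof}

\begin{remark}
Section~15 of~\cite{AB} announces that the particular laws considered there fail in all valid libraries containing certain structural rules. With the Model Rule in their place, Theorem~\ref{uniform} gives this for every paradoxical plain diagram. It also complements \cite[Proposition~13.7]{AB}, according to which each valid library can be strictly strengthened. Above $\cB_L^+$, such strengthening yields new deductions but never a new law.
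\end{remark}


\section{Limits of the Classification}

Two natural strengthenings of Theorem~\ref{main} are false. First, the existence of a single base containing everything acceptable depends on the rules being given by diagrams.

\begin{proposition}\label{hostile}
There is a rule $\delta$ such that $\{\delta\}$ is stable but no stable base includes $\cB_0\cup\{\delta\}$.
\end{proposition}

\begin{proof}
On input $[H,\rho,m]$, let $\delta$ append $\cF$ if Rule~7 is among $\rho_1,\dots,\rho_m$, and nothing otherwise. Suppose $\rho$ contains both $\delta$ and Rule~7. Then $\rho$ is not valid, which proves the second assertion. Moreover $\cT\wedge\cT\imp\cF$ is true, so Rule~7 produces $\cF$ from true statements, and $\rho$ is not valid outside~$\{\delta\}$. Thus a $\{\delta\}$-library that is valid outside $\{\delta\}$ omits Rule~7. There $\delta$ appends nothing, and the library is valid.
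\end{proof}

Second, we can decide whether finitely many diagrams fit into some stable base, but not whether they form one by themselves.

\begin{proposition}
It is undecidable whether the implementations of a given finite set of sound plain diagrams form a stable base.
\end{proposition}

\begin{proof}
It is undecidable whether a two-counter machine, started at instruction~$1$ with empty counters, reaches the halting instruction~$0$ \cite{minsky}. Put $\overline0=\cT$ and $\overline{n+1}=\overline n\wedge\cT$. Code the configuration with instruction $i$ and counters $a,b$ by $\overline i\wedge(\overline a\wedge\overline b)$, and let $c$ code the initial configuration. A step from instruction $i$ to instruction $j$ that increments the first counter, decrements it, or finds it empty is represented, respectively, by
\begin{align*}
\overline i\wedge(p\wedge q)&\yields\overline j\wedge((p\wedge\cT)\wedge q),\\
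\overline i\wedge((p\wedge\cT)\wedge q)&\yields\overline j\wedge(p\wedge q),\\
\overline i\wedge(\cT\wedge q)&\yields\overline j\wedge(\cT\wedge q).
\end{align*}
Treat the second counter in the same way. To the diagrams for the steps of the machine add $\overline0\wedge(p\wedge q)\yields\cT$ and $\emptyset\yields c\To\cT$. All these diagrams are sound, and all but the last preserve truth for every library.

If the machine halts, then $c\imp\cT$ is true for every library $\rho$ containing these rules. So they are all $\rho$-valid, and the base is stable. If it does not halt, let $\rho$ have just these rules. The $\rho$-closure of $c$ consists of $c\imp\cT$ and the codes of the configurations reached. It omits $\cT$, so $c\imp\cT$ is false and $\rho$ is not valid. Hence the base is not stable.
\end{proof}


\section{Conclusion}

Stability is defined by quantifying over all libraries, and these may contain arbitrary algorithms that inspect the library to which they belong. Even so, whether a propositional rule can belong to a stable base is decided by finite models. Such rules are never paradoxical only in combination. The eleven rules of Aitken and Barrett fall short of the whole stable logic by one principle, that of L\"ob.

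The classification covers the connectives of~\cite{AB}. It does not cover diagrams containing quantifiers or the abstraction operations of~\cite{AB08}. Proposition~\ref{hostile} shows that a greatest stable logic ceases to exist once rules may say enough about their own library, and it would be of interest to know how far the language can be enriched before that happens.


\end{document}
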